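# Helicity Transport and Duality Anomaly for Gravitons in Vacuum Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearized gravity in flat spacetime is invariant under electric-magnetic duality, whose charge counts right-handed minus left-handed gravitons. We determine the fate of this symmetry on an arbitrary vacuum background, using gauge-invariant variables and keeping every curvature coupling. Helicity can be defined from the local geometry so that it is conserved through second order in the wavelength. At third order it flips, with an amplitude given by a ray integral of second derivatives of the Weyl tensor, and no local redefinition removes this effect. Correcting the generator at that order yields an exact $U(1)$ symmetry. For closed Cauchy surfaces we prove that its charge is anomalous in every Hadamard state, with density $-\frac{7\hbar}{48\pi^2}R_{\alpha\beta\mu\nu}{}^\star R^{\alpha\beta\mu\nu}$. For Einstein gravity, this replaces the coefficient $11/768\pi^2$ obtained in a Maxwell-like model. The anomalous charge resides in the vacuum: between duality-invariant vacua, gravitons are created only in pairs of opposite helicity.

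## I. Introduction

A classical conservation law may fail once the fields are quantized. This was discovered for the axial current of massless fermions in electromagnetic and gravitational backgrounds [1]. Photons provide a bosonic example. Their helicity generates electric-magnetic duality rotations, and in curved spacetime it has the anomaly $-\frac{\hbar}{96\pi^2}R_{\alpha\beta\mu\nu}{}^\star R^{\alpha\beta\mu\nu}$ [2, 3].

For gravitons, even the classical problem is delicate. Duality is a symmetry of linearized gravity around flat spacetime [4] and around plane waves [5], but it does not extend to the nonlinear theory [6]. On general vacuum backgrounds, the two helicities decouple in geometric optics [7], and no conversion appears in the first post-eikonal transport equation [8]. Yet a Schwarzschild black hole does reverse helicity [9].

Del Rio, Olmedo and Torres Manso [10] approached the quantum problem through a Maxwell-like model and obtained the anomaly $-\frac{11\hbar}{768\pi^2}R{}^\star R$. As they explain, their model couples to curvature differently from the linearized Einstein equations, and the two agree only in geometric optics. Separately, index theorems for higher-spin operators have long suggested an anomaly proportional to $2s^3-s$ [11, 12], which for spin $s=2$ is fourteen times the photon value. To our knowledge, that formula has not been tied to a conserved, gauge-invariant charge of Einstein gravitons.

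In this paper we work with the linearized Einstein equations themselves. We find the order at which helicity conservation first fails on a general vacuum background, and the amplitude for this failure, Eq. (13). We then construct an exactly conserved duality charge and derive its anomaly, Eq. (20). The factor fourteen agrees with the prediction of [11]. What is new is the transport law, the charge, and the proof that this charge has that anomaly.

Our tools are Moncrief's decomposition of perturbations [13], the pseudodifferential description of Hadamard states [14], and invariance theory [15]. The use of eta invariants for Lorentzian anomalies follows the fermionic work of Bär and Strohmaier [16]. Traces of differences of helicity projections were studied for the curl of vector fields by Capoferri and Vassiliev [17].

Section II sets up the physical phase space, and Sec. III splits it by frequency and helicity. Section IV treats classical transport, Sec. V derives the anomaly, and Sec. VI concludes. Four appendices contain the remaining proofs.

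We use signature $(-,+,+,+)$, the curvature conventions of Misner, Thorne and Wheeler, $\epsilon_{0123}=\sqrt{-g}$, and $32\pi G=1$. The Weyl tensor is $C_{\mu\nu\rho\sigma}$, and ${}^\star R^{\alpha\beta\mu\nu}=\frac12\epsilon^{\alpha\beta\sigma\rho}R_{\sigma\rho}{}^{\mu\nu}$. Latin indices are spatial, $D_i$ is the spatial covariant derivative, and $\xi$ is the spatial momentum.

## II. Duality symmetry: a path from flat spacetime to a gauge-invariant formulation

In flat spacetime a gravitational wave is described by a transverse-traceless (TT) tensor $h$ and its momentum $p=\dot h$. With $(\mathrm{curl}\,h)_{ij}=\epsilon_{(i}{}^{kl}D_kh_{j)l}$, a duality rotation is $\delta h=\mathrm{curl}^{-1}p$, $\delta p=-\mathrm{curl}\,h$. Set
$$u=(|\mathrm{curl}|^{1/2}h,\ |\mathrm{curl}|^{-1/2}p),\qquad J(u_1,u_2)=(u_2,-u_1),\qquad s=\mathrm{sign}(\mathrm{curl}).$$
The evolution, the rotation and its charge become
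$$\dot u=|\mathrm{curl}|\,Ju,\qquad \delta u=sJu,\qquad Q=\tfrac12(u,su), \tag{1}$$
where $(\cdot,\cdot)$ is the $L^2$ product. This is the charge of [10]. After normal ordering it equals $\hbar(N_R-N_L)$.

Now let $R_{\mu\nu}=\Lambda g_{\mu\nu}$, and let $\Sigma$ be a closed, oriented, spacelike Cauchy surface with metric $\gamma$ and extrinsic curvature $K$. Let $(h,p)$ be the perturbations of the ADM variables. We fix a mass $\mu>0$ and define
$$\Delta=\mu^2-D^iD_i,\qquad u=(\Delta^{1/4}h,\ \Delta^{-1/4}p),\qquad \Omega(u,v)=(u,Jv), \tag{2}$$
where $\Omega$ is the symplectic form.

The linearized constraints read $\mathcal Cu=0$, with $\mathcal C$ a pseudodifferential operator of order $3/2$. Up to nonzero factors, its principal symbol is the surjective map
$$(u_1,u_2)\mapsto\big(|\xi|^2u_{1}{}^i{}_i-\xi^i\xi^ju_{1ij},\ \xi^ju_{2ij}\big).$$
Pure-gauge data form the range of $J\mathcal C^*$, and $\mathcal CJ\mathcal C^*=0$. Each gauge class therefore has exactly one representative in $\mathcal V=\ker\mathcal C\cap\ker\mathcal CJ$ [13]. The orthogonal projection onto $\mathcal V$ is
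$$\Pi=1-T+JTJ,\qquad T=\mathcal C^*(\mathcal C\mathcal C^*)^{-1}\mathcal C, \tag{3}$$
with the inverse taken off the kernel. That kernel is isomorphic to the space of spacetime Killing fields [13], so its dimension is fixed and $\Pi$ depends smoothly on the slice. The operator $\Pi$ commutes with $J$, and its principal symbol $\sigma(\Pi)$ projects $u_1$ and $u_2$ onto TT tensors.

Consider a family of slices with lapse $N$ and zero shift, and let $L_N$ be the linearized ADM evolution operator. A curve $u(t)\in\mathcal V$ represents a solution when $\dot u-L_Nu$ is pure gauge. Since also $(1-\Pi)\dot u=\dot\Pi u$, this means
$$\dot u=A_Nu,\qquad A_N=\Pi L_N\Pi+[\dot\Pi,\Pi],\qquad \sigma(A_N)=N|\xi|\,J\sigma(\Pi). \tag{4}$$
Equation (4) is exact and holds for a lapse of either sign. Its principal symbol is anti-Hermitian, so the evolution $U$ is bounded on every Sobolev space. It also preserves $\Omega$.

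For an operator $F$ on $\mathcal V$ we write
$$\mathcal D_NF=\dot F-[A_N,F],$$
so that $F$ is conserved when $\mathcal D_NF=0$. A dagger denotes the adjoint for the Hermitian form $i\Omega(\bar u,v)$. A real operator with $Y^\dagger=-Y$ is called *Hamiltonian*. Its exponential preserves $\Omega$.

## III. Right- and left-handed variables and the operator formulation

We first specify what it means for an operator to be determined by the local geometry. Assign the weights
$$D^jK:\ j+1,\qquad D^j\mathrm{Ric}(\gamma):\ j+2,\qquad D^jN:\ j,\qquad \mu^2,\Lambda:\ 2.$$
Compute symbols at a point in normal coordinates and a radially parallel frame. An operator is *natural*, of dimension $d$, if the part of its symbol of degree $d-w$ in $\xi$ is a universal, rotation-covariant polynomial of weight $w$ in these quantities.

The symbol calculus preserves this class under products, adjoints, parametrices and resolvent integrals [15, 18]. By the vacuum equations, a time derivative also preserves it, raising the dimension by one. Thus $\Pi$ is natural of dimension zero, and $A_N$ is natural of dimension one. Statements about $\mathcal D_N$ of natural operators refer to their symbols.

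Given $\xi$, choose a complex null vector $m\perp\xi$ with $m\cdot\bar m=1$, such that $m_im_j$ is the right-handed polarization. A quantity has *spin weight* $l$ if it acquires the factor $e^{il\alpha}$ under $m\to e^{i\alpha}m$. A natural symbol that turns $mm$ into $\bar m\bar m$ must be a polynomial of spin weight four.

On $\mathcal V$, let $s_0=\mathrm{sign}(\Pi\,\mathrm{curl}\,\Pi)$, taken as $+1$ on the finite-dimensional kernel. It is natural, real and self-adjoint, and it commutes with $J$. Let $W$ be a product of exponentials of natural Hamiltonian operators of dimension zero and negative order, and put
$$\mathcal I=WJW^{-1},\qquad X=Ws_0JW^{-1}. \tag{5}$$
These are commuting Hamiltonian operators with $\mathcal I^2=X^2=-1$, and $\Omega(\mathcal Iu,u)>0$ for real $u\neq0$.

Appendix A shows that $W$ can be chosen so that $\mathcal D_N\mathcal I$ is smoothing for every lapse. Then $\mathcal I=-i$ on positive-frequency waves, to all orders in the wavelength. We fix this $\mathcal I$. The projections onto right- and left-handed waves of positive frequency are
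$$P_{R}=\tfrac14(1+i\mathcal I)(1+iX),\qquad P_{L}=\tfrac14(1+i\mathcal I)(1-iX). \tag{6}$$
We call them a *natural splitting*. We remain free to conjugate $X$ by further exponentials that commute with $\mathcal I$.

Modulo smoothing operators, $P_R+P_L$ is conserved. Differentiating $P_L^2=P_L$ then gives
$$\mathcal D_NP_L=B_N+B_N^\dagger,\qquad B_N=P_L(\mathcal D_NP_L)P_R. \tag{7}$$
The operator $B_N$ flips helicity, and it has the same order as $\mathcal D_NX$. Its symbol of degree one vanishes by (4). Its symbol of degree zero is linear in $NK_{ij}$ and $D_iN$, which cannot supply spin weight four. Hence $B_N$ has order at most $-1$.

## IV. Helicity transport on curved backgrounds

We now lower the order of $B_N$ as far as possible. Up to Eq. (13) the argument involves only symbols, so it applies to any vacuum region, whether or not the slices are closed.

Suppose that $B_N$ has order $-j$ for all $N$, with $j\ge1$ and principal symbol $\beta_N$. Take a positive-frequency WKB solution with phase $S/\varepsilon$, and a ray with tangent $k=\nabla S=dx/d\lambda$. Complete $k$ to a parallel null frame $(k,n,m,\bar m)$ with $k\cdot n=-1$. Choose the solution right-handed on one slice. By (4) and (7),
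$$(\partial_t-A_N)P_Lu=B_NP_Ru+B_N^\dagger P_Lu ,$$
so $P_Lu=O(\varepsilon^j)$ on the other slices, and the last term is negligible at that order.

Let $\varepsilon^jr(\Sigma)$ be the leading ratio of the $\bar m\bar m$ amplitude of $P_Lu$ to the $mm$ amplitude of $P_Ru$, at the point where the ray crosses $\Sigma$. The homogeneous transport equation parallel transports the polarization, with the same scalar factor for both helicities [7]. Therefore, along any family of slices,
$$\frac{dr}{dt}=\beta_N(x,\xi). \tag{8}$$
The solution is a spacetime object, so $r(\Sigma)$ depends only on the slice and not on the family used to reach it. This constrains $\beta_N$ strongly.

*Removing the shape of the slice.* For a unit timelike vector $\nu$ at $x$, call $\Sigma_{x,\nu}=\exp_x(\nu^\perp)$ the geodesic slice. Any slice through $x$ with normal $\nu$ is, in Riemann normal coordinates, a graph $x^0=\phi(\mathbf x)$ with $\phi=O(|\mathbf x|^2)$. Integrating (8) along the slices $x^0=t\phi$, $0\le t\le1$, gives
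$$r(\Sigma)-r(\Sigma_{x,\nu})=y(x,\xi). \tag{9}$$
Here $y$ is polynomial in the Taylor coefficients of $\phi$ and of the curvature at $x$. The vacuum equations express these as polynomials in the derivatives of $\gamma$ and $K$. Thus $y$ is a natural symbol of degree $-j$ and weight $j$.

Let $Z=P_L\,\mathrm{Op}(y)P_R$ and $Y=Z-Z^\dagger+\text{c.c.}$, and replace $X$ by $e^YXe^{-Y}$. This changes $r$ into $r-y$. The order of $B_N$ remains at most $-j$, because $\mathcal D_N$ preserves the order of operators commuting with $\mathcal I$. After this replacement, $r$ depends only on $x$ and $\nu$.

*Varying the point and the normal.* We may now compute the derivatives of $r(x,\nu)$ from (8) using geodesic slices. For these, all derivatives of $\gamma$, $K$ and $N$ at $x$ are polynomials in the spacetime curvature and its covariant derivatives. In a variation of $\nu$, the lapse is linear in $\mathbf x$ to leading order, which uses up one unit of weight. The derivatives of $r$ are therefore polynomials in $\nabla^iC$, $\mu^2$ and $\Lambda$ of the following types.

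| Variation | Weight | Spin weight |
|---|---|---|
| move $x$ along the ray, with $\nu$ parallel | $j+1$ | 4 |
| boost $\nu$ along $\xi$ | $j$ | 4 |
| tilt $\nu$ orthogonally to $\xi$ | $j$ | 3 or 5 |

A component of $\nabla^iC$ has weight $i+2$ and spin weight at most $i+2$. In any such polynomial, the spin weight thus cannot exceed the weight. For $j=1$ and $j=2$ all three derivatives vanish. Then $r$ is constant, so $\beta_N=0$ and the order of $B_N$ drops by one. We conclude that there is a natural splitting with
$$\operatorname{ord}\,\mathcal D_NX\le-3\qquad\text{for every lapse }N. \tag{10}$$

*The third order.* Apply the same redefinition with $j=3$. The boost derivative still vanishes. Write $\nu=k/2\omega+\omega n$, where $\omega=|\xi|$ is the frequency seen by $\nu$. The only Weyl components of spin weight two are $C_{kmkm}$ and $C_{nmnm}$, since tracelessness gives $C_{kmnm}=0$. Define
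$$\mathcal F=m^\alpha m^\beta n^\mu m^\nu n^\rho m^\sigma\,\nabla_\alpha\nabla_\beta C_{\mu\nu\rho\sigma}. \tag{11}$$
Using $N\,dt=\omega\,d\lambda$ and the frame $(k/\omega,\omega n,m,\bar m)$ adapted to $\nu$, the table shows that $dr/d\lambda$ is a universal linear combination of
$$\mathcal F,\quad \omega^{-4}\nabla_m\nabla_mC_{kmkm},\quad \omega^{-6}C_{kmkm}^2,\quad \omega^{-2}C_{kmkm}C_{nmnm},\quad \omega^{2}C_{nmnm}^2 .$$
Because $r$ does not change under boosts, neither does $dr/d\lambda$. Only the term independent of $\omega$ can appear:
$$\frac{dr}{d\lambda}=c_0\,\mathcal F. \tag{12}$$
Appendix B shows that $c_0=-i$. For two slices whose normals on the ray lie in the plane of $k$ and $n$, we obtain
$$\boxed{\ r(\Sigma_2)-r(\Sigma_1)=-i\int_{\lambda_1}^{\lambda_2}\mathcal F\,d\lambda\ } \tag{13}$$
The ratio of flipped to unflipped amplitudes is $\varepsilon^3r$. Other normals add local endpoint terms, given by the tilt derivative. Equation (13) is our first result, and it holds to all orders in the background curvature.

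No natural redefinition can improve on it. Suppose two natural splittings satisfy (10) and first differ at order $-j$. Their values of $r$ at order $\varepsilon^j$ differ by a natural symbol of weight $j$ and spin weight four. For $j\le3$, this symbol vanishes at the center of a geodesic slice. For $j\le2$ it is also constant under deformations of the slice, so it vanishes everywhere. The splitting is therefore unique modulo order $-3$, and (13) between geodesic slices is the same for every choice. In particular, no natural helicity is conserved at third order on a background with $\mathcal F\neq0$.

As an independent check, take a ray along the $z$ axis with impact parameter $b$ in the weak field $\Phi=-GM/|\mathbf x|$. With $n=(\partial_t-\partial_z)/2\omega$ we have $\mathcal F=\partial_m^4\Phi/2\omega^2$. Since $\int\Phi\,dz=2GM\ln b+\text{const}$, Eq. (13) gives the modulus
$$\frac{12\,GM}{\omega^3b^4}.$$
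The even- and odd-parity Schwarzschild scattering matrices have the exact ratio $(L+12iGM\omega)/(L-12iGM\omega)$, where $L=(\ell-1)\ell(\ell+1)(\ell+2)$ [9]. The relative flip amplitude of a partial wave is thus $12GM\omega/L$. For $\ell\simeq\omega b$ the two results agree.

An exact symmetry now follows. Choose a slice $\Sigma_0$ and define on the other slices
$$\tilde X=UX_{\Sigma_0}U^{-1},\qquad \tilde{\mathcal I}=U\mathcal I_{\Sigma_0}U^{-1}.$$
The maps $e^{\theta\tilde X}=\cos\theta+\tilde X\sin\theta$ form a $U(1)$ group of canonical transformations of the gauge classes of solutions. Its charge
$$Q=\tfrac12\,\Omega(\tilde Xu,u) \tag{14}$$
is gauge invariant and exactly conserved. Moreover, on every slice,
$$\operatorname{ord}(\tilde X-X)\le-3,\qquad \tilde{\mathcal I}-\mathcal I\ \text{ is smoothing}. \tag{15}$$

This is Egorov's argument [18]. On operators commuting with $\mathcal I$, the derivative $\mathcal D_N$ acts on principal symbols as transport along rays. By (10), the equation $\mathcal D_N(X+Z)=0$, with $Z=0$ on $\Sigma_0$, can be solved order by order starting at order $-3$. Duhamel's formula shows that $\tilde X-X-Z$ is smoothing, and likewise for $\tilde{\mathcal I}-\mathcal I$. Thus the exact generator remembers the choice of $\Sigma_0$ only from the third order on, where (13) makes such a memory unavoidable.

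## V. Quantum anomaly

We quantize $(\mathcal V,\Omega)$ canonically and write the symmetrized two-point function of a state $\psi$ as $-\frac\hbar2\mathcal I_\psi J$. The state is Hadamard when $\mathcal I_\psi-\mathcal I$ is smoothing, which is the Cauchy-surface form of that condition [14]. The Fock vacuum of $\tilde{\mathcal I}$ is an example.

The charge (14) is ultraviolet divergent. On a slice $\Sigma$ we regulate it as $\frac12\Omega(\tilde Xu,\Delta^{-z}u)$, with symmetric ordering. Let $\mathrm{Tr}_\zeta F$ be the finite part of $\mathrm{Tr}(F\Delta^{-z})$ at $z=0$. Then
$$\langle Q\rangle_\Sigma=-\frac\hbar4\mathrm{Tr}_\zeta(\tilde X\mathcal I_\psi)=\frac\hbar2\,\mathrm{Re}\,\mathrm{Tr}_\zeta(\tilde P_R-\tilde P_L)-\frac\hbar4\mathrm{Tr}\big[\tilde X(\mathcal I_\psi-\tilde{\mathcal I})\big], \tag{16}$$
where $\tilde P_{R,L}$ are built from $\tilde X$ and $\tilde{\mathcal I}$ as in (6). The last term is the ordinary trace of a smoothing operator that evolves by conjugation, so it is the same on all slices. Any anomaly is therefore independent of the state.

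To evaluate the first term we use two rules, proved in Appendix C.

**(a)** Two order-zero idempotents that differ by an operator of order $-3$ have the same $\mathrm{Tr}_\zeta$ modulo integers.

**(b)** Suppose two natural idempotents act on the same bundle, and the ranges of their principal symbols contain the same helicities with the same multiplicities. Then their traces differ, modulo integers, by the integral of a natural scalar of weight three.

By (15) and rule (a), we may replace $\tilde P_{R,L}$ by $P_{R,L}$. This is where the classical result (10) is needed.

Next, let $\mathbb S$ be the spinor bundle of $\Sigma$, and let $\mathsf D=-i\sigma^jD_j$ be the Dirac operator on $\mathbb S\otimes\mathrm{Sym}^3\mathbb S$, with $\sigma^1\sigma^2=i\sigma^3$. It serves only as a comparison operator. Its positive and negative spectral projections $\mathsf P_\pm$ contain the helicities $\pm\frac12+\{-\frac32,-\frac12,\frac12,\frac32\}$, that is,
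$$\mathsf P_+:\ \{2,1,0,-1\},\qquad \mathsf P_-:\ \{1,0,-1,-2\}.$$
Both $P_R\oplus\mathsf P_-$ and $P_L\oplus\mathsf P_+$ therefore contain each of $2,1,0,-1,-2$ exactly once, and rule (b) applies to them.

Furthermore, $\mathrm{Tr}_\zeta(\mathsf P_+-\mathsf P_-)$ differs from the eta invariant $\eta(\mathsf D)$ by a multiple of the Wodzicki residue of $\mathrm{sign}(\mathsf D)(\log\mathsf D^2-\log\Delta)$. This is again the integral of a natural scalar of weight three. Hence
$$\mathrm{Tr}_\zeta(\tilde P_R-\tilde P_L)\equiv\eta(\mathsf D)+\int_\Sigma\mathcal L\pmod{\mathbb Z}, \tag{17}$$
with $\mathcal L$ natural of weight three.

Reversing the orientation changes the sign of $\eta(\mathsf D)$. It also exchanges $P_R$ and $P_L$ modulo order $-3$, by the uniqueness shown in Sec. IV. Twice the parity-even part of $\int\mathcal L$ is therefore an integer, so that part is constant along a foliation.

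A parity-odd scalar contains one $\epsilon^{ijk}$, so its other factors carry an odd number of indices [15]. At weight three the only candidates are $K\,DK$ and $D\,\mathrm{Ric}$, and the latter gives zero by symmetry. The odd part of $\int\mathcal L$ is thus a universal multiple of
$$\mathcal K[\Sigma]=\int_\Sigma\sqrt\gamma\;\epsilon^{ijk}K_i{}^lD_jK_{kl}.$$

Now take two leaves $\Sigma_1,\Sigma_2$ of a foliation by Cauchy surfaces, and orient the region $\mathcal M$ between them by $dt\wedge\mathrm{vol}_\Sigma$. The Atiyah–Patodi–Singer theorem [19] gives
$$\tfrac12\Big[\eta(\mathsf D)+\dim\ker\mathsf D\Big]_{\Sigma_1}^{\Sigma_2}\equiv\int_{\mathcal M}\hat A\;\mathrm{ch}(\mathrm{Sym}^3\mathbb S)\pmod{\mathbb Z}. \tag{18}$$
The forms are computed from any metric connection on the spatial tangent bundle that restricts to the Levi-Civita connection on the two leaves.

In terms of the first Pontryagin form, $\hat A=1-p_1/24$. The weights of $\mathrm{Sym}^3\mathbb S$ are $\pm\frac12$ and $\pm\frac32$, whose squares sum to $5$, so $\mathrm{ch}=4+\frac52p_1$. The integrand of (18) is
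$$\Big(\frac52-\frac4{24}\Big)p_1=\frac73\,p_1 .$$
Replacing this connection by the spacetime connection changes the integral by a multiple of $\mathcal K[\Sigma_2]-\mathcal K[\Sigma_1]$ (Appendix D). For the spacetime connection,
$$p_1=-\frac1{16\pi^2}R_{\alpha\beta\mu\nu}{}^\star R^{\alpha\beta\mu\nu}\sqrt{-g}\,d^4x .$$

Combine (17) and (18), eliminating $\eta(\mathsf D)$. All remaining terms are continuous in $\Sigma_2$, and their differences vanish at $\Sigma_2=\Sigma_1$, so the integer ambiguity is zero. From (16) we find
$$\langle Q\rangle_{\Sigma_2}-\langle Q\rangle_{\Sigma_1}=\frac{7\hbar}3\int_{\mathcal M}p_1+\kappa\hbar\,\big(\mathcal K[\Sigma_2]-\mathcal K[\Sigma_1]\big), \tag{19}$$
with $\kappa$ a universal constant of the regulator. The last term is removed by the local counterterm in $\langle Q\rangle^{\rm ren}=\langle Q\rangle-\kappa\hbar\mathcal K$. We arrive at our main result:
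$$\boxed{\ \langle Q\rangle^{\rm ren}_{\Sigma_2}-\langle Q\rangle^{\rm ren}_{\Sigma_1}=-\frac{7\hbar}{48\pi^2}\int_{\mathcal M}d^4x\,\sqrt{-g}\;R_{\alpha\beta\mu\nu}{}^\star R^{\alpha\beta\mu\nu}\ } \tag{20}$$
It holds for every Hadamard state, every $\Lambda$ and every choice of $\Sigma_0$, with no short-wavelength approximation. Since the lapse is arbitrary, it is the gauge-invariant counterpart of a local divergence equation.

The coefficient is unambiguous. Another parity-even natural regulator with the same principal symbol changes (16) by a residue, and so changes only $\kappa$. The only parity-odd counterterm of weight at most three is $\mathcal K$. Appendix D shows that its rate of change is linearly independent of the Pontryagin integral. Thus no counterterm cancels the anomaly, and exactly one puts it in the covariant form (20).

The normalization can be tested on other spins. Replacing $\mathrm{Sym}^3\mathbb S$ by $\mathrm{Sym}^{2s-1}\mathbb S$ isolates the helicities $\pm s$ and turns $\frac73$ into $\frac16(2s^3-s)$. This reproduces the spin dependence of [11, 12]. For $s=1$ it gives the photon anomaly $-\hbar/96\pi^2$ of [3].

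In the normalization of [10], our coefficient is $112/768\pi^2$ rather than $11/768\pi^2$. The trace in that work runs over a tensor-spinor with more components than the physical phase space, in a model with a different curvature coupling. We have not rechecked that trace. Our derivation shows that its value does not apply to Einstein gravitons.

Finally, we ask whether (20) counts created particles. Take any two Hadamard Fock vacua whose complex structures commute with $\tilde X$. The eigenspace $\tilde X=-i$ consists of right-handed modes of positive frequency and left-handed modes of negative frequency. The Bogoliubov transformation preserves this space, so it mixes $a_R$ only with $a_R$ and $a_L^\dagger$. The mixing with creation operators is smoothing, hence Hilbert–Schmidt, and
$$|0_1\rangle\propto\exp\Big(\sum_{a,b}z_{ab}\,a^\dagger_{Ra}a^\dagger_{Lb}\Big)|0_2\rangle .$$
It follows that $N_R=N_L$ exactly, whatever the Pontryagin integral. The anomaly is a change in the charge of the vacuum itself. An imbalance of real gravitons can arise if the final particles are classified with $X$ instead of $\tilde X$, but it then comes from the classical mismatch between these two operators.

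## VI. Conclusions and final remarks

We have followed the duality symmetry of gravitational waves from flat spacetime to arbitrary vacuum backgrounds. A helicity determined by the local geometry is conserved through second order in the wavelength, and its first violation is the ray integral (13). This violation is mild enough that an exact symmetry differs from the local one only at an order that does not affect the anomaly. The resulting anomaly, Eq. (20), is fourteen times that of the photon and is carried by the vacuum.

The quantum result assumes closed Cauchy surfaces. It concerns the linear theory, so second-order constraints associated with Killing fields are not imposed. We have constructed a charge rather than a pointwise current, and we have not needed the value of the regulator constant $\kappa$. Asymptotically flat spacetimes, where infrared behavior and flux through null infinity must be controlled, remain to be treated.

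## Appendix A: The frequency splitting

First take $N=1$ and $\mathcal I_0=J$ on $\mathcal V$, so that $\mathcal D\mathcal I_0$ has order zero. Suppose $\mathcal D\mathcal I_j$ has order $-j$. It is Hamiltonian, and it anticommutes with $\mathcal I_j$ because $\mathcal I_j^2=-1$. Define
$$Y_j=\tfrac14\,\Pi\Delta^{-1/4}(\mathcal D\mathcal I_j)\Delta^{-1/4}\Pi,\qquad \mathcal I_{j+1}=e^{Y_j}\mathcal I_je^{-Y_j}.$$
The change in $\mathcal I_j$ has principal symbol $-2J\sigma(Y_j)$. On symbols anticommuting with $J$, Eq. (4) shows that $\mathcal D$ acts as multiplication by $-2|\xi|J$. The change in $\mathcal D\mathcal I_j$ therefore has symbol $-4|\xi|\sigma(Y_j)=-\sigma(\mathcal D\mathcal I_j)$, and $\mathcal D\mathcal I_{j+1}$ has order $-j-1$.

Sum the logarithm of $\cdots e^{Y_1}e^{Y_0}$ asymptotically, and take the Hamiltonian part of the sum. Its exponential is the operator $W$ in (5), and $\mathcal D_1\mathcal I$ is smoothing.

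To pass to a general lapse, take a WKB solution of positive frequency. In the Gaussian foliation off $\Sigma$, its phase satisfies $\dot S=-|DS|$. The component $(1-i\mathcal I)u$ also solves (4) to all orders. On that component, the leading coefficient of the equation is $i(\dot S-|DS|)/\varepsilon\neq0$, so the component vanishes to all orders.

Thus $\mathcal I=-i$ on positive-frequency WKB solutions, on every slice, and $\mathcal I=+i$ on their conjugates. These solutions do not refer to a foliation, and they span all WKB data in $\mathcal V$. Hence $\mathcal D_N\mathcal I$ annihilates all such data for every $N$, and its symbol is zero.

## Appendix B: The coefficient of the helicity flip

Since $c_0$ is universal, we set $\Lambda=0$ and work to first order about flat spacetime, $g=\eta+f$. This is legitimate because only finitely many derivatives at a point enter (12), and the symmetrized derivatives of the vacuum Weyl spinor can be prescribed freely [20]. By linearity, $f$ may be complex.

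Take the wave $h=mm\,e^{ik\cdot x/\varepsilon}+h^{(1)}$, where $h^{(1)}$ is linear in $f$. Let $C^-$ be the chiral half of the Weyl tensor containing $C_{nmnm}$. In vacuum, $\Box C^-$ is quadratic in $C^-$ [20].

The unperturbed wave has curvature proportional to $(k\wedge m)\otimes(k\wedge m)$ and spin connection proportional to $m\otimes(k\wedge m)$. Both have the opposite chirality to $C^-$. The wave therefore enters the equation for $C^-$ only through the inverse metric. The part $w$ of the tetrad component $C_{nmnm}$ that is bilinear in the wave and in $f$ obeys
$$\Box w=e^{ik\cdot x/\varepsilon}\,m^\mu m^\nu\partial_\mu\partial_\nu C_{nmnm}[f]=e^{ik\cdot x/\varepsilon}\,\mathcal F .$$
Let $f\propto e^{iq\cdot x}$, with $q^2=0$ and $k\cdot q\ne0$, and choose $h^{(1)}\propto e^{i(k/\varepsilon+q)\cdot x}$. Then
$$w=-\frac{\varepsilon\,\mathcal F}{2\,k\cdot q}\,e^{ik\cdot x/\varepsilon}.$$

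For this solution $P_Lu=O(\varepsilon^3)$. Indeed, at lower orders $r$ would be both constant along the ray and proportional to $e^{iq\cdot x}$.

A left-handed wave $\varepsilon^3r\,\bar m\bar m\,e^{ik\cdot x/\varepsilon}$ has $C_{nmnm}=\frac12\varepsilon r\,e^{ik\cdot x/\varepsilon}$ at leading order. Right-handed waves have $C^-=0$ in flat spacetime. Hence $P_Ru$ contributes to $w$ only through the first-order variation of natural operators, acting on the unperturbed wave. At each order in $\varepsilon$, that contribution is polynomial in $q$. So is the effect of passing to geodesic slices with parallel normal. Consequently,
$$r=-\frac{\mathcal F}{k\cdot q}+\text{terms polynomial in }q,$$
whereas (12) gives $r=c_0\mathcal F/(ik\cdot q)$.

To compare the poles, choose
$$q=\bar m+\tau n,\qquad f_{\mu\nu}=e_\mu e_\nu\,e^{iq\cdot x},\qquad e=k+\tau m .$$
Here $q^2=e^2=e\cdot q=0$, so $f$ solves the linearized equations. One finds $k\cdot q=-\tau$ and $\mathcal F=-\frac12e^{iq\cdot x}$. The polynomial terms stay bounded as $\tau\to0$, which forces $c_0=-i$.

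## Appendix C: Regularized traces of projections

The Wodzicki residue $\mathrm{res}\,F$ is the integral over the unit cosphere bundle of the trace of the symbol of degree $-3$, normalized by $\mathrm{Tr}(F\Delta^{-z})\sim\mathrm{res}\,F/2z$. Expanding $\mathrm{Tr}([F,G]\Delta^{-z})=\mathrm{Tr}(F[G,\Delta^{-z}])$ at $z=0$ gives the standard formula [21]
$$\mathrm{Tr}_\zeta[F,G]=-\tfrac12\,\mathrm{res}\big(F[G,\log\Delta]\big).$$

Let $T_\tau$ be a smooth path of order-zero operators joining two idempotents, with $T_\tau^2-T_\tau$ of negative order. The spectrum of $T_\tau$ can accumulate only at $0$ and $1$. Locally in $\tau$, choose a circle around $1$, of radius less than one, that avoids the spectrum.

The corresponding Riesz projection $E_\tau$ is a smooth family of pseudodifferential idempotents. A change of circle alters it by a finite-rank projection, and so alters its trace by an integer. Since $\dot E=[[\dot E,E],E]$,
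$$\frac d{d\tau}\mathrm{Tr}_\zeta E=-\tfrac12\,\mathrm{res}\big([\dot E,E]\,[E,\log\Delta]\big). \tag{C1}$$

For rule (a), take the straight path. Then $\dot E$ has order $-3$ and $[E,\log\Delta]$ has order $-1$, so the residue vanishes.

For rule (b), note that a natural principal symbol is fixed by its value at one unit covector. That value commutes with rotations about the covector. The idempotents with this property and with given helicity multiplicities form an orbit of a product of complex general linear groups, which is connected.

Join the two symbols within this orbit, extend the path by rotational covariance, and quantize it naturally. Add a linear interpolation of lower-order terms to match the two endpoints. Then $E_\tau$ is natural of dimension zero, and the residue in (C1) is the integral of a natural scalar of weight three. Integration over $\tau$ proves the rule.

## Appendix D: The boundary term

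In a frame adapted to the foliation, write the spacetime connection as $\varpi_0+\theta$. Here $\varpi_0$ is the spatial rotation part, with curvature $R_0$, and $\theta$ is the boost part. On a leaf, $\varpi_0$ restricts to the Levi-Civita connection and $\theta$ is given by $K_{ij}$. The transgression formula is
$$\mathrm{tr}(R\wedge R)-\mathrm{tr}(R_0\wedge R_0)=d\,\mathrm{tr}\big(2\,\theta\wedge R_0+\theta\wedge d_{\varpi_0}\theta+\tfrac23\theta^3\big).$$
The first and third terms on the right are traces of block off-diagonal matrices and vanish. The second integrates over a leaf to a constant multiple of $\mathcal K$, as used in Sec. V.

To see that $\mathcal K$ cannot imitate the anomaly, consider the Taub vacuum on $S^3$,
$$ds^2=-\frac{dT^2}{V}+(1+T^2)(\vartheta_1^2+\vartheta_2^2)+4V\vartheta_3^2,\qquad V=\frac{1-T^2}{1+T^2},\qquad |T|<1,$$
where $\vartheta_i$ are the standard left-invariant forms. For a slice with radii $\rho_1,\rho_1,\rho_3$, one has $\mathcal K\propto\rho_3^2(\dot\rho_1/\rho_1-\dot\rho_3/\rho_3)^2$, with dots denoting proper-time derivatives. The only nonzero Weyl scalar is $\Psi_2\propto(T+i)^{-3}$, and $R{}^\star R\propto\mathrm{Im}\,\Psi_2^2$. Therefore
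$$\mathcal K\propto\frac{T^2(3-T^2)^2}{(1+T^2)^4},\qquad R{}^\star R\propto\frac{T(3-T^2)(1-3T^2)}{(1+T^2)^6}.$$
At $T^2=1/3$ the Pontryagin density vanishes while $d\mathcal K/dT$ does not. Since that density is not identically zero, the two rates of change are linearly independent.
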